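\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{Area dilation does not control null-homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Suppose that a null-homotopic map $S^3 \to S^2$ stretches areas by a bounded factor.  Must it have a null-homotopy which also stretches areas by a bounded factor?  We show that the answer is no: the $2$-dilation of the best null-homotopy is not bounded by any function of the $2$-dilation of the map.  The same is true for maps $S^m \to S^2$ for every $m \geq 2$, and for the $k$-dilation of maps $S^m \to S^n$ for every $2 \leq k \leq n$ and infinitely many $m$.  The obstruction is a secondary rational homotopy invariant which depends on the part of the map that the $k$-dilation cannot see.
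\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This paper is about how much a null-homotopy has to stretch $k$-dimensional volumes, given that the map being contracted does not stretch them much.

The \emph{$k$-dilation} $\Dil_k f$ of a map between Riemannian manifolds is the largest factor by which it increases the volume of a $k$-dimensional surface.  For $k=1$ this is the Lipschitz constant, and Gromov \cite{GrQHT} asked for the least Lipschitz constant of a null-homotopy of an $L$-Lipschitz map.  For maps between spheres this is now well understood.  It is at most quadratic in $L$ \cite{CMW}, and it is linear for odd-dimensional targets \cite{CDMW} and for maps $S^3 \to S^2$ \cite{Ber}.  Even before these results, one knew that \emph{some} bound exists, because the $L$-Lipschitz maps form a compact set.

For $k \geq 2$ there is no such compactness, since a map can stretch one direction enormously if it shrinks the others.  Nevertheless, the $k$-dilation retains a good deal of topological information.  Gromov showed that the Hopf invariant of $f:S^3 \to S^2$ is at most $C(\Dil_2 f)^2$ in absolute value; see \cite[\S3.6]{GrCC} and \cite{GuIso}.  Thus the maps with $\Dil_2 f \leq D$ lie in finitely many homotopy classes.  Guth \cite{GuArea} extended such rigidity to certain torsion classes in $\pi_m(S^n)$ when $k \leq (m+1)/2$, and proved an $h$-principle when $k>(m+1)/2$.

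It is then natural to ask whether the $k$-dilation controls homotopies as well as homotopy classes.  Problems of this kind go back to Guth; see \cite[\S13]{GuArea} and the survey \cite{GuSurv}.  The one we consider is the direct analogue of Gromov's question.

\begin{question} \label{q:main}
  If $f:S^m \to S^n$ is null-homotopic and $\Dil_k f \leq D$, does $f$ extend to a map $F:B^{m+1} \to S^n$ with $\Dil_k F \leq C(m,n,k,D)$?  In particular, is this true for the $2$-dilation of maps $S^3 \to S^2$?
\end{question}

Here spheres and balls have radius $1$.  Up to constants, it makes no difference whether one asks for an extension to the ball or for a null-homotopy $S^m \times [0,1] \to S^n$.

The closest earlier results that we know concern one fixed map.  Haj\l asz, Schikorra and Tyson \cite{HST} showed that a map $S^{4j-1} \to S^{2j} \subset \RR^{2j+1}$ with nonzero Hopf invariant has no Lipschitz extension to the ball of rank at most $2j$.  Kumanduri \cite{Kum} showed that extensions with small $(2j+1)$-dilation have large $2j$-dilation.  He also showed that the $(2j+1)$-dilation by itself can be made arbitrarily small, so these examples do not decide Question \ref{q:main}.

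\subsection{Main results}
We answer Question \ref{q:main} in the negative.  For maps to the $2$-sphere, the answer is negative in every dimension.

\begin{thmA} \label{main:S2}
  For every $m \geq 2$ there are constants $D_0,c>0$ and smooth null-homotopic maps $f_T:S^m \to S^2$, $T=1,2,\ldots$, with $\Dil_2 f_T \leq D_0$, such that every Lipschitz extension $F:B^{m+1} \to S^2$ of $f_T$ satisfies
  \[1+\Dil_2 F \geq cT^{1/m}.\]
\end{thmA}

The maps $f_T$ are $O(T)$-Lipschitz, so the loss is a power of the Lipschitz constant.  Theorem \ref{main:S2} is the case $k=n=2$ of a more general statement.

\begin{thmA} \label{main:spheres}
  Let $2 \leq k \leq n$ and $m \geq 2k-2$, and suppose that $m$ is congruent to $k-1$ or to $2k-2$ modulo $n-1$.  Then there are constants $D_0,c>0$ and smooth null-homotopic maps $f_T:S^m \to S^n$ with $\Dil_k f_T \leq D_0$, such that every Lipschitz extension $F:B^{m+1} \to S^n$ of $f_T$ satisfies
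  \[1+\Dil_k F \geq cT^{k/(2m)}.\]
\end{thmA}

For example, this also covers the $2$-dilation of maps $S^m \to S^3$ for all $m \geq 2$.  In the lowest dimension, $m=2k-2$, the topology of the target plays no role, and the maps can be strongly contracting.

\begin{thmA} \label{main:local}
  Let $k \geq 2$, let $Y$ be any Riemannian manifold of dimension at least $k$, and let $\epsi>0$.  There are $c>0$ and smooth null-homotopic maps $f_T:S^{2k-2} \to Y$ with $\Dil_k f_T \leq \epsi$, such that every Lipschitz extension $F:B^{2k-1} \to Y$ of $f_T$ satisfies $1+\Dil_k F \geq cT^{1/2}$.
\end{thmA}

Taking $Y=\RR^n$, we see that Kirszbraun's extension theorem has no analogue for $k$-dilation in these dimensions, even if one allows the loss of a constant factor.  Note that for a domain of dimension $2k-1$, this $k$ is the largest value outside the range of Guth's $h$-principle.

Finally, we can say exactly what goes wrong.  By a \emph{null-homotopy of length $\ell \geq 1$} of $f:S^m \to Y$ we mean a Lipschitz map $h:S^m \times [0,\ell] \to Y$ which is $f$ at time $0$ and constant at time $\ell$.  Its $k$-dilation is measured in the product metric.

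\begin{thmA} \label{main:length}
  Suppose that $m \equiv k-1 \pmod{n-1}$ in Theorem \ref{main:spheres}, as is the case in Theorem \ref{main:S2}.  Then the maps $f_T$ can be chosen so that, for some constants $D_1$ and $c>0$:
  \begin{enumerate}[(i)]
  \item every null-homotopy of $f_T$ with $k$-dilation at most $D$ has length at least $cT(1+D)^{-2m/k}$;
  \item there is a null-homotopy of $f_T$ with $k$-dilation at most $D_1$ and length $T+1$.
  \end{enumerate}
\end{thmA}

So for fixed $D \geq D_1$, these maps can be contracted with $k$-dilation at most $D$, but the shortest such contraction has length $\Theta(T)$.

The proofs combine several known ideas.  Estimating rational homotopy invariants by repeatedly taking bounded primitives is due to Gromov \cite[Ch.~7]{GrMS}, building on Sullivan \cite{Sul}.  Lower bounds obtained by gluing two null-homotopies and evaluating such an invariant appear in \cite[\S5]{CDMW}.  The fact that a map into a $(k-1)$-dimensional set has zero $k$-dilation, however wild it is, underlies the constructions in \cite{GuArea}.  Our two-dimensional example is a twist map, similar to those used by Eliashberg and Ratiu \cite{ER} to show that the group of area-preserving diffeomorphisms of the disk has infinite diameter.  The additional point here is that two maps which pull back every form of degree at least $k$ \emph{identically} can still differ by an arbitrarily large secondary invariant, and that in a null-homotopy this invariant must be accounted for by forms of degree at least $k$.

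\subsection{Open questions}
Question \ref{q:main} has a weaker version in which the time direction is ignored.  We do not resolve it, and by Theorem \ref{main:length}(ii) the maps of Theorem \ref{main:S2} are not counterexamples.
\begin{question}
  Can every null-homotopic $f:S^3 \to S^2$ with $\Dil_2 f \leq D$ be joined to a constant map by a path of maps, each of which has $2$-dilation at most $C(D)$?
\end{question}
\noindent Our examples $S^3 \to S^2$ cover the whole target, and we do not know whether this is necessary.
\begin{question}
  Does Theorem \ref{main:local} have an analogue for the $2$-dilation of maps $S^3 \to \RR^2$?
\end{question}
\noindent The congruence in Theorem \ref{main:spheres} comes from the degrees of iterated Whitehead products.
\begin{question}
  What is the answer to Question \ref{q:main} for the remaining $m>2k-2$, for instance for the $3$-dilation of maps $S^5 \to S^3$?
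\end{question}

\subsection{Outline of the paper}
In \S\ref{S:facts} we collect facts about dilation and differential forms.  In \S\ref{S:obstruction} we define the obstruction and use it to bound null-homotopies from below.  In \S\ref{S:examples} we build maps for which it is large and prove Theorems \ref{main:S2}, \ref{main:spheres} and \ref{main:local}.  Theorem \ref{main:length} is proved in \S\ref{S:optimal}.

\section{Definitions and general facts} \label{S:facts}

Throughout, $k \geq 2$ and $m \geq 2$.  Constants denoted by $C$ may change from line to line, but never depend on $T$ or on the choice of a null-homotopy.

\subsection{Dilation}
For a Lipschitz map $F$ between Riemannian manifolds, $\Dil_k F$ is the essential supremum of the operator norm of $\Lambda^k dF$.  This norm is the product of the $k$ largest singular values of $dF$, so $\Dil_q F \leq (\Dil_k F)^{q/k}$ for $q \geq k$.  Hence a smooth compactly supported form $\alpha$ on the target satisfies
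\begin{equation} \label{eq:pullback}
  \lVert F^*\alpha \rVert_\infty \leq C(\alpha)(\Dil_k F)^{\deg\alpha/k} \qquad\text{if }\deg\alpha \geq k.
\end{equation}
There is no such estimate for forms of lower degree.

If $F:B^{m+1} \to Y$ extends $f$, then $h(x,t)=F((1-t)x)$ is a null-homotopy of $f$ of length $1$, and $\Dil_k h \leq \Dil_k F$.  It therefore suffices to prove lower bounds for null-homotopies.

\subsection{Flat forms}
Let $Z=S^m \times J$, where $J$ is a compact interval.  A form on $Z$ is \emph{flat} if it and its distributional exterior derivative have $L^\infty$ coefficients.  We use the following standard facts; see \cite[Ch.~IX--X]{Whi} and \cite{GKS}.
\begin{enumerate}[(i)]
\item The wedge product of flat forms is flat and obeys the Leibniz rule.
\item The pullback of a smooth form by a Lipschitz map is flat, and this pullback commutes with $d$ and with wedge products.
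\item The complex of flat forms computes $H^*(Z;\RR)$, compatibly with restriction to subcylinders.
\item If $b$ is a flat $m$-form which vanishes near $\partial Z$, then $\int_Z db=0$.
\end{enumerate}
We also need primitives whose size does not depend on the length of the cylinder.

\begin{lem} \label{lem:primitive}
  Suppose that $J$ has integer endpoints and length at least $2$, and let $2 \leq q \leq m$.  Every closed flat $q$-form $\Theta$ on $Z$ which vanishes near $\partial Z$ has a flat primitive $\ph$ with $\lVert\ph\rVert_\infty \leq C(m)\lVert\Theta\rVert_\infty$.
\end{lem}
\begin{proof}
  The form $\Theta$ is exact, since it vanishes on a collar whose inclusion into $Z$ is a homotopy equivalence.

  On a cylinder of fixed length, the flat forms of each degree make up a Banach space with norm $\lVert\alpha\rVert_\infty+\lVert d\alpha\rVert_\infty$.  By (iii), the image of $d$ has finite codimension in the closed forms, and so it is closed.  By the open mapping theorem, exact forms on such a cylinder have primitives whose norm is at most a constant times their own.

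  For each integer $j$ in the interior of $J$, choose such a primitive $\ph_j$ of $\Theta$ on $S^m \times [j-1,j+1]$.  When $j$ and $j+1$ are both interior, $\ph_{j+1}-\ph_j$ is a closed form on $S^m \times [j,j+1]$ whose degree lies between $1$ and $m-1$.  It therefore equals $d\psi_j$ with $\lVert\psi_j\rVert_\infty \leq C\lVert\Theta\rVert_\infty$.  Fix a smooth function $\chi$ on $[0,1]$ which is $0$ near $0$ and $1$ near $1$, and set
  \[\ph=\ph_j+d\bigl(\chi(t-j)\psi_j\bigr) \qquad\text{on }S^m \times [j,j+1].\]
  On the two outermost unit intervals, use the only $\ph_j$ defined there.  Near each interior slice $t=j$ we have $\ph=\ph_j$, so the pieces fit together into a flat primitive with the required bound.
\end{proof}

\section{A secondary obstruction} \label{S:obstruction}

\subsection{Towers of primitives}
Let $\Omega_1,\ldots,\Omega_a$ be closed forms on an oriented manifold.  A \emph{tower} over $\Omega_1,\ldots,\Omega_a$ with \emph{base} $\Theta_0$ is a list of forms $\Theta_0,\ph_0,\Theta_1,\ldots,\ph_{a-1},\Theta_a$ such that
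\[d\ph_i=\Theta_i, \qquad \Theta_{i+1}=\ph_i \wedge \Omega_{i+1} \qquad (0 \leq i<a).\]
In all our towers $\Theta_a$ has top degree and compact support, and we call $\int\Theta_a$ the \emph{value} of the tower.  We allow $a=0$, in which case the tower is just $\Theta_0$.

\begin{lem} \label{lem:tower}
  Let $Z=S^m \times J$ be as in Lemma \ref{lem:primitive}, and let $a \geq 1$.  Let $\Omega_1,\ldots,\Omega_a$ be closed flat forms of degree at least $2$ which vanish near $\partial Z$ and satisfy $\Omega_i \wedge \Omega_{i+1}=0$.  Suppose that $k+\sum_i(\deg\Omega_i-1)=m+1$.
  \begin{enumerate}[(i)]
  \item If $\Theta_0$ is a closed flat $k$-form which vanishes near $\partial Z$ and $\Theta_0 \wedge \Omega_1=0$, then there is a tower of flat forms with base $\Theta_0$ whose value is at most
    \[C(m)\,\lvert J\rvert\,\lVert\Theta_0\rVert_\infty\prod_{i=1}^a\lVert\Omega_i\rVert_\infty\]
    in absolute value.
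  \item Suppose that two towers of flat forms have bases $\Theta_0,\Theta_0'$ of degree $k$, and that $\Theta_0-\Theta_0'=db$ for a flat form $b$ with $b \wedge \Omega_1=0$.  Then the towers have the same value.
  \end{enumerate}
\end{lem}
\begin{proof}
  The degrees of the $\Theta_i$ increase strictly from $k$ to $m+1$.  In particular, $2 \leq \deg\Theta_i \leq m$ for $i<a$.

  For (i), let $i<a$ and suppose that $\Theta_i$ is closed, vanishes near $\partial Z$, and satisfies $\Theta_i \wedge \Omega_{i+1}=0$.  Take $\ph_i$ from Lemma \ref{lem:primitive}.  Then $\Theta_{i+1}=\ph_i \wedge \Omega_{i+1}$ vanishes near $\partial Z$, and it is closed because $d\Theta_{i+1}=\Theta_i \wedge \Omega_{i+1}=0$.  If $i+1<a$, we also have $\Theta_{i+1} \wedge \Omega_{i+2}=0$, so the construction continues.  Since $\lVert\Theta_{i+1}\rVert_\infty \leq C\lVert\Theta_i\rVert_\infty\lVert\Omega_{i+1}\rVert_\infty$, integrating $\Theta_a$ over $Z$ gives the estimate.

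  For (ii), put $b_0=b$.  Let $i<a$ and suppose that $\Theta_i-\Theta_i'=db_i$ with $b_i \wedge \Omega_{i+1}=0$.  The form $\ph_i-\ph_i'-b_i$ is closed and has degree between $1$ and $m-1$, so it equals $d\psi_i$ for a flat $\psi_i$.  Then
  \[\Theta_{i+1}-\Theta_{i+1}'=(b_i+d\psi_i) \wedge \Omega_{i+1}=d(\psi_i \wedge \Omega_{i+1}).\]
  Set $b_{i+1}=\psi_i \wedge \Omega_{i+1}$.  If $i+1<a$, then $b_{i+1} \wedge \Omega_{i+2}=0$.  At the last step we get $\Theta_a-\Theta_a'=db_a$ with $b_a$ vanishing near $\partial Z$, and so the two integrals agree.
\end{proof}

\subsection{Winding families}
Let $Y$ be a Riemannian manifold with base point $*$.  A system of \emph{test forms} on $Y$ consists of smooth compactly supported forms $\beta,\omega_1,\ldots,\omega_a$, with $a \geq 0$, such that $\beta$ has degree $k-1$, the $\omega_i$ are closed and have degree at least $k$, and
\[\beta \wedge \omega_1=0, \qquad \omega_i \wedge \omega_{i+1}=0.\]
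Then $d\beta \wedge \omega_1=0$ as well.  The $k$-dilation controls pullbacks of $d\beta$ and of the $\omega_i$, but not of $\beta$.

We call a smooth map $\RR^p \to Y$ \emph{localized} if it equals $*$ outside a compact subset of the open unit ball.

\begin{defn}
  Given test forms, let $p=k-1+\sum_i(\deg\omega_i-1)$.  A \emph{winding family} is a sequence of localized maps $g_T:\RR^p \to Y$, $T=0,1,2,\ldots$, such that for every $T$:
  \begin{enumerate}[(W1)]
  \item $g_T$ represents the trivial element of $\pi_p(Y,*)$;
  \item at every point, either $g_T$ and $g_0$ agree on a neighborhood, or $dg_T$ and $dg_0$ both have rank less than $k$;
  \item there is a tower over $g_0^*\omega_1,\ldots,g_0^*\omega_a$ with base $g_T^*\beta-g_0^*\beta$ and value $\pm T$, consisting of smooth forms with compact support in the open unit ball.
  \end{enumerate}
\end{defn}

By stereographic projection, a winding family gives smooth null-homotopic maps $f_T:S^p \to Y$.  Condition (W2) implies that
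\begin{equation} \label{eq:same}
  \Dil_k f_T=\Dil_k f_0, \qquad\text{and}\qquad f_T^*\alpha=f_0^*\alpha \quad\text{whenever }\deg\alpha \geq k.
\end{equation}
In spite of this, the null-homotopies of $f_T$ become more and more expensive.

\begin{prop} \label{prop:lower}
  Let $f_T:S^m \to Y$ come from a winding family with $a \geq 1$.  If $f_T$ has a null-homotopy of length $\ell$ and $k$-dilation at most $D$, then
  \[T \leq C\ell(1+D)^{(m+1+a)/k}.\]
\end{prop}
\begin{proof}
  Let $h$ be the given null-homotopy, and fix once and for all a smooth null-homotopy $h^0$ of $f_0$ of length $1$.  We glue these together at the level of forms of degree at least $k$, and then compute the value of a tower in two ways.

  Put $N=\lceil\ell\rceil+1$ and $Z=S^m \times [-3,N]$.  Define Lipschitz maps $H^+$ on $S^m \times [-1,N]$ and $H^-$ on $S^m \times [-3,0]$ by
  \[H^+(x,t)=\begin{cases} f_T(x) & t \leq 0 \\ h(x,\min\{t,\ell\}) & t \geq 0, \end{cases}
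    \qquad
    H^-(x,t)=\begin{cases} h^0(x,\min\{-1-t,1\}) & t \leq -1 \\ f_0(x) & t \geq -1. \end{cases}\]
  If $\alpha$ is a form on $Y$ of degree at least $k$, then by \eqref{eq:same} its pullbacks by $H^+$ and $H^-$ agree on the overlap $S^m \times [-1,0]$.  They therefore define a flat form $\tilde\alpha$ on $Z$, which vanishes near $\partial Z$.  The operation $\alpha \mapsto \tilde\alpha$ respects $d$ and wedge products.  By \eqref{eq:pullback} and \eqref{eq:same},
  \[\lVert\tilde\alpha\rVert_\infty \leq C(\alpha)(1+D)^{\deg\alpha/k}.\]

  Let $\Omega_i=\tilde\omega_i$ and $\Sigma=\widetilde{d\beta}$.  The degrees of these forms add up to $m+1+a$.  By Lemma \ref{lem:tower}(i), there is a tower over $\Omega_1,\ldots,\Omega_a$ with base $\Sigma$ whose value has absolute value at most $C\ell(1+D)^{(m+1+a)/k}$.

  It remains to show that this value is $\pm T$.  Let $\Theta_i,\ph_i$ be the tower provided by (W3), transferred to $S^m$ and pulled back to $Z$.  In particular, $\Theta_0=f_T^*\beta-f_0^*\beta$.  Choose a smooth function $\chi(t)$ which is $0$ for $t \leq -2/3$ and $1$ for $t \geq -1/3$, and define a flat form on $Z$ by
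  \[b=\chi\,(H^+)^*\beta+(1-\chi)(H^-)^*\beta.\]
  Since $\beta \wedge \omega_1=0$, and since $\Omega_1$ agrees with $(H^\pm)^*\omega_1$ wherever $H^\pm$ is defined, we have $b \wedge \Omega_1=0$.  Moreover,
  \[db=\Sigma+d\chi \wedge \Theta_0.\]
  On the support of $d\chi$ we have $\Omega_i=f_0^*\omega_i$.  Consequently the forms
  \[\Theta_i'=(-1)^{i+1}d\chi \wedge \Theta_i, \qquad \ph_i'=(-1)^i d\chi \wedge \ph_i\]
  make up a tower over $\Omega_1,\ldots,\Omega_a$.  Its value is $\pm\int_{S^m}\Theta_a=\pm T$, and its base satisfies $\Sigma-\Theta_0'=db$.  By Lemma \ref{lem:tower}(ii), the two towers have the same value.
\end{proof}

\section{Examples with no controlled null-homotopy} \label{S:examples}

\subsection{Notation and conventions}
Write $d=k-1$.  For $T \geq 0$, fix a localized map $u_T:\RR^d \to S^d$ of degree $T$ with $\Lip u_T \leq CT^{1/d}$, taking $u_0$ to be constant.  For example, one can place rescaled copies of $u_1$ in $T$ disjoint balls of radius comparable to $T^{-1/d}$.

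We use an explicit model of the Whitehead product.  Let
\[S^{p,q}=\{(x,y) \in \RR^p \times \RR^q : \lvert x\rvert^2+\lvert y\rvert^2=8\},\]
a sphere of dimension $p+q-1$, and let $\pi_x$ and $\pi_y$ be its two coordinate projections.  For localized maps $g:\RR^p \to Y$ and $g':\RR^q \to Y$, define $[g,g']:S^{p,q} \to Y$ by
\[[g,g'](x,y)=\begin{cases} g(x) & \lvert y\rvert>1 \\ g'(y) & \lvert x\rvert>1. \end{cases}\]
The two open sets cover the sphere and both formulas give $*$ on their intersection.  So $[g,g']$ is smooth, and it represents the Whitehead product of $g$ and $g'$.  For a form $\alpha$ of positive degree,
\begin{equation} \label{eq:bracket}
  [g,g']^*\alpha=\pi_x^*g^*\alpha+\pi_y^*(g')^*\alpha.
\end{equation}
The two terms are supported in the disjoint sets $\{\lvert x\rvert<1\}$ and $\{\lvert y\rvert<1\}$.

\subsection{Informal explanation}
The following picture of a map $f:S^3 \to S^2$ is not used in the proofs, but it shows why one should expect Theorem \ref{main:S2}.  Take two disjoint balls in $S^3$, and map them with Hopf invariants $1$ and $-1$.  On the spherical shell between them, let $f$ depend only on the radial coordinate and run $T$ times around the equator.  The shell has one-dimensional image, so $\Dil_2 f$ does not depend on $T$.

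Let $\omega$ be the area form and let $\beta$ be a $1$-form with integral $1$ around the equator.  Choose bounded primitives $\eta$ of $f^*\omega$ and $\xi$ of $f^*d\beta$.  Then $f^*\beta-\xi=d\ph$ for a function $\ph$, whose values on the two balls differ by about $T$.  Thus while the Hopf integral $\int\eta \wedge f^*\omega$ vanishes, the weighted integral $\int\ph\,\eta \wedge f^*\omega$ has size about $T$.

If $F$ is an extension to $B^4$, we can make the same choices on the ball.  Since $\beta \wedge \omega=0$ and $\omega \wedge \omega=0$, Stokes' theorem turns the weighted integral into $\pm\int_{B^4}\xi \wedge \eta \wedge F^*\omega$.  The uncontrolled form $F^*\beta$ has dropped out, and each remaining factor is bounded by a multiple of $\Dil_2 F$.  So $T$ is at most of order $(\Dil_2 F)^3$.

\subsection{Raising the dimension}
In this subsection $Y=S^n$ with $n \geq k$.  Let $\omega$ be a volume form with integral $1$, and fix a localized map $z:\RR^n \to S^n$ of degree $1$.  The product of $\omega$ with any form of positive degree vanishes, so appending $\omega$ to a system of test forms gives another such system.

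\begin{lem} \label{lem:raise}
  Let $g_T:\RR^p \to S^n$ be a winding family for $\beta,\omega_1,\ldots,\omega_a$.  Then, under a fixed identification of $S^{p,n}$ minus a point with $\RR^{p+n-1}$, the maps $G_T=[g_T,z]$ form a winding family for $\beta,\omega_1,\ldots,\omega_a,\omega$.
\end{lem}
\begin{proof}
  Fix $x_0 \in \RR^p$ with $\lvert x_0\rvert=2$, and let $V \subset S^{p,n}$ be the nonempty open set where $\lvert x-x_0\rvert<1/2$.  On $V$ we have $\lvert x\rvert>1$ and $\lvert y\rvert>1$, so $G_T=*$ there.  Identify the complement of a point of $V$ with $\RR^{p+n-1}$ so that $S^{p,n} \setminus V$ lands in the open unit ball.  Then every $G_T$ is localized.

  Condition (W1) holds because a Whitehead product with the trivial class is trivial.  For (W2), note that $G_T$ does not depend on $T$ where $\lvert x\rvert>1$, and equals $g_T \circ \pi_x$ where $\lvert y\rvert>1$.

  To verify (W3), let $\Theta_i,\ph_i$ be the tower for $g_T$.  By \eqref{eq:bracket},
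  \[G_T^*\beta-G_0^*\beta=\pi_x^*\Theta_0, \qquad \pi_x^*\ph_i \wedge G_0^*\omega_{i+1}=\pi_x^*\Theta_{i+1} \quad (0 \leq i<a),\]
  where the second identity holds because $\pi_x^*\ph_i$ is supported in $\{\lvert x\rvert<1\}$.  So the pullbacks by $\pi_x$ give all but the last step of the tower that we need.

  For the last step, choose a smooth $(p-1)$-form $\psi$ on $\RR^p$ with $d\psi=\Theta_a$.  It is closed on the open unit ball around $x_0$.  After subtracting an exact form, or a constant if $p=1$, we may assume that $\psi$ vanishes where $\lvert x-x_0\rvert<1/2$.  Then $\pi_x^*\psi$ is a primitive of $\pi_x^*\Theta_a$ which vanishes on $V$.  Since $\psi \wedge g_0^*\omega$ has degree $p-1+n>p$, it is zero.  Hence the value of the new tower is
  \[\int_{S^{p,n}}\pi_x^*\psi \wedge G_0^*\omega=\int_{S^{p,n}}\pi_x^*\psi \wedge \pi_y^*z^*\omega=\pm\int_{\RR^p}\Theta_a\int_{\RR^n}z^*\omega=\pm T.\]
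  The second equality is Stokes' theorem on the ball bounded by $S^{p,n}$, which contains the product of the supports of $\Theta_a$ and $z^*\omega$.
\end{proof}

There is a trivial winding family to which we can apply this.  Let $\iota:S^d \to S^n$ be a based smooth embedding, and choose a $d$-form $\beta$ on $S^n$ with $\int_{S^d}\iota^*\beta=1$.  The maps
\begin{equation} \label{eq:seed}
  g_T=\iota \circ u_T:\RR^d \to S^n
\end{equation}
form a winding family with $a=0$.  Indeed, (W1) holds because $d<n$, (W2) holds because $d<k$, and (W3) says that $\int g_T^*\beta=T$.

\subsection{A family in Euclidean space}
Our second starting point does not use the topology of the target.

\begin{lem} \label{lem:euclid}
  There is a winding family $g_T:\RR^{2d} \to \RR^k$, with $a=1$ and $\deg\omega_1=k$, whose images lie in a fixed ball.
\end{lem}
\begin{proof}
  The base point is $0$.  Any $k$-form on $\RR^k$ is closed and has zero product with any $d$-form, and (W1) is automatic.  So we only need to check (W2) and (W3).

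  \emph{The case $d=1$.}  Choose smooth functions $\rho,\kappa:[0,\infty) \to [0,1]$ such that $\rho$ vanishes near $0$ and on $[7/8,\infty)$ and equals $1$ on $[1/4,3/4]$, while $\kappa$ is $0$ on $[0,1/3]$ and $1$ on $[2/3,\infty)$.  Set
  \[g_T(re^{i\theta})=\rho(r)e^{i(\theta+2\pi T\kappa(r))}.\]
  These maps agree outside the annulus $1/3 \leq r \leq 2/3$, and they send a neighborhood of that annulus into the unit circle.  This gives (W2).  Choose $\beta$ and $\omega_1$ so that on the closed unit disk $\beta=r^2d\theta/2\pi$ and $\omega_1=d\beta$.  Then $g_T^*\beta-g_0^*\beta=T\,d\kappa$ has the compactly supported primitive $\ph_0=T(\kappa-1)$, and
  \[\int_{\RR^2}\ph_0\,g_0^*\omega_1=T\int_0^\infty(\kappa-1)\,d(\rho^2)=-T.\]

  \emph{The case $d \geq 2$.}  Let $B_1,B_2 \subset \RR^k$ be closed unit balls which touch at $0$, so that $A=\partial B_1 \cup \partial B_2$ is a wedge of two $d$-spheres.  Let $\iota_j:S^d \to \partial B_j$ be a smooth map of degree $1$ which sends a neighborhood of the base point to $0$, and put $\gamma_{j,T}=\iota_j \circ u_T$.  We define a loop of maps $S^{d,d} \to B_1 \cup B_2$, starting and ending at the constant map, in five steps.
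  \begin{enumerate}[(1)]
  \item Go from the constant map to $[0,\gamma_{2,T}]=\gamma_{2,T} \circ \pi_y$ through the maps $\gamma_{2,T}(\sigma y+(1-\sigma)y_0)$, where $\lvert y_0\rvert=1$ and $\sigma$ runs from $0$ to $1$.
  \item Follow the maps $[\sigma\gamma_{1,1},\gamma_{2,T}]$, with $\sigma$ running from $0$ to $1$.
  \item Follow a homotopy inside $A$ from $[\gamma_{1,1},\gamma_{2,T}]$ to $[\gamma_{1,T},\gamma_{2,1}]$.
  \item Follow the maps $[\gamma_{1,T},\sigma\gamma_{2,1}]$, with $\sigma$ running from $1$ to $0$.
  \item Contract $[\gamma_{1,T},0]=\gamma_{1,T} \circ \pi_x$ inside $\partial B_1$ by reversing the procedure of step (1).
  \end{enumerate}
  The homotopy in step (3) exists because the Whitehead product is bilinear for $d \geq 2$.  To make it smooth, first choose it in the abstract wedge $S^d \vee S^d$, smooth it outside the preimage of a small neighborhood of the wedge point, and then compose with $\iota_1 \vee \iota_2$, which is constant near that point.

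  Let step $(j)$ occupy the times $s \in [j-1,j]$.  Parametrize each step so that it is stationary near its ends, using the same function $\sigma(s)$ for all $T$.  Embed $S^{d,d} \times [0,5]$ as a fixed spherical shell in the open unit ball of $\RR^{2d}$, and extend the map by $0$.  This defines $g_T$.

  In steps (1), (3) and (5) the image lies in $A$, so the rank is at most $d$.  In step (2), the map does not depend on $T$ on the open set
  \[U=\{(x,y,s):\lvert x\rvert<2,\ 1<s<2\},\]
  and it has rank at most $d$ where $\lvert x\rvert>1$.  Step (4) is symmetric.  This proves (W2).

  Now choose $\omega_1$ supported in the interior of $B_1$ with integral $1$, and choose $\beta$ with $\int_{\partial B_2}\beta=1$.  The form $\Theta_0=g_T^*\beta-g_0^*\beta$ is closed by (W2).  It has degree $d<2d$ and compact support in the open unit ball, so it has a smooth primitive $\ph_0$ with compact support there.  We must compute $\int\ph_0 \wedge g_0^*\omega_1$.

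  The form $g_0^*\omega_1$ is supported in $U$.  The projection $(x,y,s) \mapsto (x,s)$ makes $U$ a trivial bundle of $(d-1)$-spheres, and $g_0^*\omega_1$ is pulled back from a compactly supported top-degree form on the base.  That form has integral $\pm1$, since $(x,s) \mapsto \sigma(s)\gamma_{1,1}(x)$ covers the interior of $B_1$ with degree $\pm1$.  On $U$ we have $\Theta_0=0$, so $\ph_0$ is closed there and has the same integral over every fiber.  The fiber over $(0,s)$ bounds the hemisphere
  \[\Delta=\{(\tau e_1,y) \in S^{d,d}:\tau \geq 0\} \times \{s\},\]
  where $e_1 \in \RR^d$ is a unit vector.  By \eqref{eq:bracket}, $\Theta_0$ restricts to $\pi_y^*\gamma_{2,T}^*\beta$ on $\Delta$.  Since $\pi_y$ maps the interior of $\Delta$ diffeomorphically onto the open ball of radius $\sqrt8$, we get $\int_\Delta\Theta_0=\pm T$.  By Stokes' theorem this is also the integral of $\ph_0$ over the fiber.  Therefore $\int\ph_0 \wedge g_0^*\omega_1=\pm T$, which proves (W3).
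\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main:local}]
  Let $B \subset \RR^k$ be a closed ball around $0$ whose interior contains the images of the maps in Lemma \ref{lem:euclid}.  Using a coordinate chart, choose a smooth embedding $e:B \to Y$ and a smooth map $r:Y \to \RR^k$ which is constant outside a compact set and satisfies $r \circ e=\mathrm{id}$.  We can make $\Lip e$ as small as we like.  Then $e \circ g_T$ is a winding family for the test forms $r^*\beta$ and $r^*\omega_1$, with base point $e(0)$.

  By \eqref{eq:same}, the corresponding maps $f_T:S^{2k-2} \to Y$ all have the same $k$-dilation, which is at most $\epsi$ once $\Lip e$ is small enough.  Proposition \ref{prop:lower}, with $m=2k-2$, $a=1$ and $\ell=1$, gives $T \leq C(1+\Dil_k F)^2$ for every Lipschitz extension $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:S2} and \ref{main:spheres}]
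  If $m \equiv k-1 \pmod{n-1}$, then $m=k-1+j(n-1)$ with $j \geq 1$, and we apply Lemma \ref{lem:raise} $j$ times to the family \eqref{eq:seed}.  Otherwise $m=2k-2+j(n-1)$ with $j \geq 0$, and we apply it $j$ times to the family from the previous proof, with $Y=S^n$.

  In either case we obtain a winding family in dimension $m$ with $a \geq 1$.  The maps $f_T$ are smooth and null-homotopic, and by \eqref{eq:same} they all have $k$-dilation $D_0=\Dil_k f_0$.  Since $m \geq k-1+a$, we have $m+1+a \leq 2m$.  By Proposition \ref{prop:lower}, every null-homotopy of $f_T$ of length $\ell$ and $k$-dilation at most $D$ satisfies
  \begin{equation} \label{eq:final}
    T \leq C\ell(1+D)^{2m/k}.
  \end{equation}
  Setting $\ell=1$ proves Theorem \ref{main:spheres}.  When $k=n=2$, the first case applies to every $m \geq 2$, and this proves Theorem \ref{main:S2}.  In the first case we also have $\Lip f_T \leq CT^{1/d}$, since each application of Lemma \ref{lem:raise} increases the Lipschitz constant by at most a fixed factor and a fixed additive constant.
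\end{proof}

\section{Optimality of the length bound} \label{S:optimal}

We finish by showing that the dependence on $\ell$ in \eqref{eq:final} cannot be improved.

\begin{proof}[Proof of Theorem \ref{main:length}]
  We use the maps obtained from \eqref{eq:seed} by repeated application of Lemma \ref{lem:raise}.  Part (i) is \eqref{eq:final}.

  For part (ii), we show that at each stage of the construction there is a smooth homotopy $g_{T,t}$, $0 \leq t \leq T$, from $g_T$ to $g_0$ through localized maps, whose $k$-dilation on $\RR^p \times [0,T]$ is bounded independently of $T$.

  For the initial family, fix a smooth based null-homotopy $K:S^d \times [0,1] \to S^n$ of $\iota$, and set
  \[g_{T,t}(x)=K(u_T(x),t/T).\]
  The map $(x,t) \mapsto (u_T(x),t/T)$ is a map between $k$-manifolds whose Jacobian is at most $(\Lip u_T)^d/T \leq C$.  Composing with the fixed map $K$ keeps the $k$-dilation bounded.

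  Given such a homotopy at one stage, use $[g_{T,t},z]$ at the next.  Where $\lvert y\rvert>1$, this is the previous homotopy composed with the $1$-Lipschitz map $(x,y,t) \mapsto (x,t)$.  Where $\lvert x\rvert>1$, it is the fixed map $z \circ \pi_y$.  It equals $*$ on the set $V$ from Lemma \ref{lem:raise}, and the fixed change of coordinates is bilipschitz on the complement of $V$.  So the $k$-dilation is again bounded independently of $T$.

  At the final stage this gives a homotopy of length $T$ from $f_T$ to $f_0$ with bounded $k$-dilation.  Following it by a fixed null-homotopy of $f_0$ of length $1$ completes the proof.
\end{proof}

\begin{thebibliography}{CDMW}

\bibitem[Ber]{Ber}
A.~Berdnikov, \emph{Lipschitz homotopies of mappings from 3-sphere to 2-sphere}, J. Topol. \textbf{15} (2022), no.~2.

\bibitem[CDMW]{CDMW}
G.~R. Chambers, D.~Dotterrer, F.~Manin, and S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

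\bibitem[CMW]{CMW}
G.~R. Chambers, F.~Manin, and S.~Weinberger, \emph{Quantitative nullhomotopy and rational homotopy type}, Geom. Funct. Anal. \textbf{28} (2018), 563--588.

\bibitem[ER]{ER}
Y.~Eliashberg and T.~Ratiu, \emph{The diameter of the symplectomorphism group is infinite}, Invent. Math. \textbf{103} (1991), 327--340.

\bibitem[GKS]{GKS}
V.~M. Gol'dshtein, V.~I. Kuz'minov, and I.~A. Shvedov, \emph{Differential forms on Lipschitz manifolds}, Siberian Math. J. \textbf{23} (1982), 151--161.

\bibitem[Gr1]{GrCC}
M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, Sub-Riemannian geometry, Progr. Math., vol.~144, Birkh\"auser, 1996, pp.~79--323.

\bibitem[Gr2]{GrMS}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progr. Math., vol.~152, Birkh\"auser, 1999.

\bibitem[Gr3]{GrQHT}
M.~Gromov, \emph{Quantitative homotopy theory}, Prospects in mathematics (Princeton, 1996), Amer. Math. Soc., 1999, pp.~45--49.

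\bibitem[Gu1]{GuIso}
L.~Guth, \emph{Isoperimetric inequalities and rational homotopy invariants}, arXiv:0802.3550.

\bibitem[Gu2]{GuArea}
L.~Guth, \emph{Contraction of areas vs.\ topology of mappings}, Geom. Funct. Anal. \textbf{23} (2013), 1804--1902.

\bibitem[Gu3]{GuSurv}
L.~Guth, \emph{Recent progress in quantitative topology}, Surveys in Differential Geometry \textbf{22} (2017), 191--216.

\bibitem[HST]{HST}
P.~Haj\l asz, A.~Schikorra, and J.~T. Tyson, \emph{Homotopy groups of spheres and Lipschitz homotopy groups of Heisenberg groups}, Geom. Funct. Anal. \textbf{24} (2014), 245--268.

\bibitem[Kum]{Kum}
L.~Kumanduri, \emph{Quantitative nullhomotopy and the Hopf invariant}, arXiv:2106.01456.

\bibitem[Sul]{Sul}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem[Whi]{Whi}
H.~Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

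\end{thebibliography}
\end{document}
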